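\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hy}{\hat{y}}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Ergodic directions on branched abelian covers]{Ergodic directions on branched abelian covers of half-translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kerckhoff--Masur--Smillie theorem for the $\ZZ^k$-covers of a half-translation surface defined by slits.
If the surface has a pole and the endpoints of the slits avoid a finite set then, for every $k$, the flow on the cover is ergodic in all directions outside a set of Hausdorff dimension less than one.
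We also show that typical slit covers are ergodic in every stratum of non-orientable quadratic differentials.
This answers a question of Berk and Lanneau for all surfaces with a pole, and removes the restriction on the stratum from their theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}
In this paper a \emph{half-translation surface} $Y$ is a compact connected Riemann surface with a quadratic differential that has at most simple poles and is \emph{not} the square of an Abelian differential.
Its directional foliations are non-orientable, and they become flows on the orientation double cover $\pi\colon X\to Y$.

Choose oriented paths $J=(J_1,\dots,J_k)$ on $Y$ whose endpoints are $2k$ distinct regular points.
We call them \emph{slits}; they need not be straight or disjoint.
The algebraic intersection numbers with the slits define a $\ZZ^k$-cover of $Y$, branched over the endpoints: a path that crosses $J_j$ changes sheet by $\pm e_j$, according to the side from which it arrives.
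The pullback of this cover to $X$ is an infinite translation surface $X_J$.
We study the ergodicity of the straight-line flow $\varphi^\theta_t$ on $X_J$ with respect to area.

Call a stratum \emph{suitable} if the orders of its singularities, taken modulo $4$, are neither $(0,\dots,0)$ nor $(1,3,0,\dots,0)$.
P.~Berk and E.~Lanneau recently obtained an analogue of the theorem of Masur and Veech for slit covers.

\begin{thm}[{\cite[Theorem~1.1]{BL}}]\label{thm:BL}
Let $k\geq1$.
For almost every $Y$ in a suitable stratum and almost every choice of $k$ straight slits, the vertical flow on $X_J$ is ergodic.
\end{thm}

Two problems remain.
The first, raised in \cite[Remark~1.3]{BL}, is whether there is an analogue of the theorem of Kerckhoff, Masur and Smillie~\cite{KMS}, that is, a statement about \emph{every} surface and almost every direction.
The second concerns the strata that are not suitable.
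Our main result solves the first problem for all surfaces with a pole.

\begin{thm}\label{thm:poles}
Let $Y$ be a half-translation surface with at least one pole.
\begin{enumerate}[\upshape(a)]
\item There is a finite set $E\subset Y$ such that, for every $k\geq1$ and every system $J$ of $k$ slits with endpoints outside $E$, the flow $\varphi_t^\theta$ on $X_J$ is ergodic for all $\theta$ outside a set of Hausdorff dimension less than $1$.
\item If the Teichm\"uller geodesic in direction $\theta$ does not diverge in the stratum then, for every $k\geq1$ and almost every choice of the endpoints, the flow $\varphi_t^\theta$ on $X_J$ is ergodic.
\end{enumerate}
\end{thm}

Part (b) applies, for instance, to every pseudo-Anosov foliation with a one-pronged singularity.
The second problem is solved by the next result.

\begin{thm}\label{thm:strata}
Every stratum of half-translation surfaces contains an open, dense, $\SL(2,\RR)$-invariant set of full measure on which the conclusion of Theorem~\ref{thm:poles}(a) holds, with $E$ a closed set of zero area.
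In particular, Theorem~\ref{thm:BL} holds in all strata.
\end{thm}

Theorems~\ref{thm:poles} and~\ref{thm:strata} rest on one geometric notion.
A \emph{digon} is a closed curve made of two non-parallel straight segments that avoid the singularities.
It may intersect itself.
A digon is \emph{null} if it is homologous to zero in the closed surface $Y$, and a point is \emph{good} if it lies in the interior of a side of a null digon.
A translation surface has no null digons, because two non-parallel vectors cannot add up to zero.

Let $\Sigma$ be the set of singularities of $Y$ and $P$ a finite set of regular points.
We write $\hY_P$ for the maximal abelian cover of $Y\setminus(\Sigma\cup P)$, and $[p]$ for the deck transformation given by a small loop around $p$.

\begin{thm}\label{thm:maximal}
Let $Y$ be a half-translation surface and $p\in P$.
\begin{enumerate}[\upshape(a)]
\item If $p$ is good then, for all $\theta$ outside a set of Hausdorff dimension less than $1$, every $\varphi_t^\theta$-invariant function on $\hY_P$ is invariant under $[p]$.
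\item If $Y$ has no null digon then, for every $\theta$, there is a $\varphi_t^\theta$-invariant function on $\hY_P$ that is not invariant under $[p]$.
\end{enumerate}
\end{thm}

Thus branching over good points creates no new invariant sets, for any abelian deck group; see Lemma~\ref{lem:descent}.
We do not decide whether every half-translation surface without poles has a null digon.
For this reason Theorem~\ref{thm:strata} is stated for an open dense set of surfaces, and not for all of them.

\subsection{Plan of the paper}
Section~\ref{sec:background} fixes the notation and states the results we quote.
In Section~\ref{sec:criterion} we prove an ergodicity criterion in terms of long thin digons, and in Section~\ref{sec:digons} we construct null digons.
Section~\ref{sec:returns} shows that most Teichm\"uller geodesics return near a prescribed point of the orbit of $Y$, without permuting the marked points.
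We combine these facts in Section~\ref{sec:maximal} to prove Theorem~\ref{thm:maximal}, and we deduce Theorems~\ref{thm:poles} and~\ref{thm:strata} in Section~\ref{sec:slits}.

\subsection{Relation with earlier work}
Unbranched covers are often non-ergodic in almost every direction.
This was shown by K.~Fr\k{a}czek and C.~Ulcigrai~\cite{FU} for a class that includes the wind-tree model.
The trapping of light in arrays of Eaton lenses, found by K.~Fr\k{a}czek and M.~Schmoll~\cite{FS14}, gives non-ergodic examples in which the base has poles.
So branching is essential in Theorem~\ref{thm:poles}.

Ergodicity in almost every direction was proved by P.~Hubert and B.~Weiss~\cite{HW} for $\ZZ$-covers with a lattice Veech group and an infinite strip, by D.~Ralston and S.~Troubetzkoy~\cite{RT} for generic extensions of certain square-tiled surfaces, and by K.~Fr\k{a}czek and M.~Schmoll~\cite{FS18} when the relevant Lyapunov exponents vanish.
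We make no assumption on the Veech group or on the exponents.

Our criterion is a version of the method of essential values of K.~Schmidt~\cite{Schmidt}.
It is close to the approximation by strips of~\cite{HW} and to the rigid towers of J.-P.~Conze and K.~Fr\k{a}czek~\cite{CF}.
Closed curves whose class is forced to vanish have been used to prove recurrence of wind-tree models~\cite{AH,FH}.
The idea of using a symmetry to cancel the large part of a Birkhoff sum, so that only the jumps of the cocycle survive, appears in the work of P.~Berk and F.~Trujillo~\cite{BT} and in~\cite{BL}.
Null digons are a geometric form of this cancellation.

It matters that digons are more flexible than closed geodesics.
By the Gauss--Bonnet formula, the orders of the singularities on one side of a separating cylinder add up to $2$ modulo $4$.
Hence a stratum that is not suitable contains no such cylinder, although we will see that it always contains null digons.

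\section{Background}\label{sec:background}

\subsection{Half-translation surfaces}
The flat metric of $Y$ has a cone angle $\pi$ at each pole and $(\kappa+2)\pi$ at each zero of order $\kappa$.
The set $\Sigma$ is not empty, since a quadratic differential without singularities is a square on a torus.
The translation surface $X$ is connected, and its deck involution $\iota$ has derivative $-\mathrm{id}$.
A pole has one preimage in $X$, which is a regular point fixed by $\iota$.
Straight segments are not required to be embedded.

The group $\SL(2,\RR)$ acts by changing the charts.
Thus $Y$ and $AY$ have the same underlying topological surface and the same area measure, and the notions of null digon and good point are invariant.
Let $r_\phi$ be the rotation by $\phi$ and $g_t=\operatorname{diag}(e^t,e^{-t})$, and put
\[
	Y_t^\theta=g_t\,r_{\pi/2-\theta}\,Y.
\]
The direction $\theta$ is \emph{non-divergent} if $Y^\theta_{t_n}$ stays in a compact subset of the stratum for some sequence $t_n\to+\infty$.
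All surfaces in a stratum are normalised to have the same area.

Given $P$, we write $B=\Sigma\cup P$.
We regard $(Y,P)$ as a point of the \emph{labelled stratum}, in which all the points of $B$ are marked and numbered.
Nearby surfaces in this stratum are identified by piecewise affine homeomorphisms that preserve the labels and have derivative close to $\pm\mathrm{id}$.
A subset is relatively compact if and only if the lengths of the saddle connections between points of $B$ are bounded below on it.

We will use the following four results.

\begin{thm}[Masur's criterion~\cite{Masur92}]\label{thm:Masur}
If $\theta$ is non-divergent, the flow $\varphi_t^\theta$ on $X$ is uniquely ergodic.
In particular, a measurable union of leaves in direction $\theta$ on $Y$ has zero or full area.
\end{thm}

By~\cite{EMM}, the $\SL(2,\RR)$-orbit closure of a compact translation surface $Z$ is the support of a canonical invariant probability measure $\nu_Z$.

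\begin{thm}[\cite{AAEKMU}]\label{thm:deviations}
Let $Z$ be a compact translation surface, $f$ a compactly supported continuous function on its stratum, and $\varepsilon>0$.
Then the set of $\phi$ for which
\[
	\limsup_{T\to\infty}\left|\frac1T\int_0^T f(g_tr_\phi Z)\,dt-\int f\,d\nu_Z\right|\geq\varepsilon
\]
has Hausdorff dimension less than $1$.
\end{thm}

This strengthens a theorem of J.~Chaika and A.~Eskin~\cite{CE}, which would be enough for our results in almost every direction.

\begin{thm}[Leli\`evre--Monteil--Weiss~\cite{LMW}]\label{thm:illumination}
Let $x_0$ be a point of a compact translation surface.
All but finitely many points are joined to $x_0$ by a straight segment with no singularity in its interior.
\end{thm}

\begin{thm}[\cite{Masur82,Veech,Zorich}]\label{thm:components}
On every connected component of a stratum of half-translation surfaces, the flow $g_t$ is ergodic for the Masur--Veech measure.
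Every component contains a surface whose horizontal foliation consists of a single cylinder and its boundary.
\end{thm}

\subsection{Abelian covers}
Put $Y_P=Y\setminus B$ and $\Lambda=H_1(Y_P;\ZZ)$.
For $b\in B$, let $[b]\in\Lambda$ be the class of a small positive loop around $b$.
These classes generate the kernel of $\Lambda\to H_1(Y;\ZZ)$, whose elements we call \emph{peripheral}.
A digon in $Y_P$ is null exactly when its class is peripheral.

The group $\Lambda$ is the deck group of $\hY_P\to Y_P$.
Our convention is that the lift of a closed curve of class $a$ starting at $\hy$ ends at $a\hy$.
Linear holonomy is a non-trivial character $\Lambda\to\{\pm1\}$.
Its kernel $\Lambda_0$ contains $[p]$ for every $p\in P$, and $\hY_P/\Lambda_0=\pi^{-1}(Y_P)$.
So $\hY_P$ is a translation surface, and $\varphi_t^\theta$ is defined on it outside countably many leaves.
Deck transformations send leaves to leaves, possibly reversing their orientation.

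By an \emph{invariant function} we mean a bounded measurable function that is invariant under the flow, considered up to null sets.
We always choose a Borel representative that is constant on every leaf.

\section{Ergodicity Criterion}\label{sec:criterion}

\begin{definition}
Let $\eta>0$.
A digon is \emph{$\eta$-thick} if one of its sides is vertical, the other is horizontal, both have length in $(\eta,1/\eta)$, and its distance from $B$ is greater than $\eta$.

A direction $\theta$ \emph{produces} a class $a\in\Lambda$ if there are $\eta>0$ and $t_n\to+\infty$ such that the surfaces $Y_{t_n}^\theta$ stay in a compact subset of the stratum and each of them carries an $\eta$-thick digon of class $a$.
\end{definition}

Let $\delta$ be an $\eta$-thick digon whose vertical side runs from $z$ to $z'$, and let $d$ be the length of its horizontal side.
The horizontal side extends to a local isometry
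\[
	\Phi\colon\bigl(-\tfrac\eta2,d+\tfrac\eta2\bigr)\times\bigl(-\tfrac\eta2,\tfrac\eta2\bigr)\to Y_P,
	\qquad \Phi(0,0)=z,\quad\Phi(d,0)=z'.
\]
Let $\sigma\in\{\pm1\}$ be the linear holonomy of $\delta$.

\begin{lemma}\label{lem:slide}
For $|s|,|u|<\eta/5$ there is a vertical segment from $\Phi(s,u)$ to $\Phi(d+\sigma s,u)$.
Closing it along $\Phi(\,\cdot\,,u)$ gives a digon $\delta_{s,u}$ that is freely homotopic to $\delta$ in $Y_P$.
\end{lemma}

\begin{proof}
The vertical side of $\delta$ also extends to an immersed rectangle in $Y_P$, with margin $\eta/2$.
In this rectangle follow the vertical line through $\Phi(s,u)$.
Near $z'$, the coordinates transported along the two sides of $\delta$ differ by the factor $\sigma$.
So the line arrives with first coordinate $d+\sigma s$ in the chart $\Phi$, and we stop it at height $u$.
The length of each side changes by less than $2\eta/5$, and therefore stays positive.
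Letting $(s,u)$ tend to $(0,0)$ gives the homotopy.
\end{proof}

\begin{prop}[Ergodicity Criterion]\label{prop:criterion}
If $\theta$ produces $a$, then $F\circ a=F$ for every $\varphi_t^\theta$-invariant function $F$ on $\hY_P$.
\end{prop}

\begin{proof}
We may assume that $\theta$ is vertical.
Let $\delta_n$ be the digon on $g_{t_n}Y$, and $z_n$ the initial point of its vertical side.
Let $R_n\subset Y$ be the ball of radius $\eta/10$ about $z_n$ in the metric of $g_{t_n}Y$.
By compactness, the areas of the sets $R_n$ are bounded below.
Hence the set $R$ of points that lie in infinitely many $R_n$ has positive area.

By the theorems of Lebesgue and Fubini, for almost every $y\in Y_P$ each of the countably many lifts $\hy$ of $y$ satisfies
\begin{equation}\label{eq:lebesgue}
	\lim_{r\to0}\frac1r\int_{-r}^r\bigl|F(\hy+(s,0))-F(\hy)\bigr|\,ds=0.
\end{equation}
Fix such a point $y\in R$, a lift $\hy$, and an $n$ with $y\in R_n$.
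Apply Lemma~\ref{lem:slide} to $\delta_n$.
We have $y=\Phi(s_0,u)$ with $|s_0|,|u|<\eta/10$.
Let $\widehat\Phi$ be the lift of $\Phi$ with $\widehat\Phi(s_0,u)=\hy$.

Since $\delta_{s,u}$ has class $a$, the lift of its vertical side starting at $\widehat\Phi(s,u)$ ends at $a\widehat\Phi(d+\sigma s,u)$.
Therefore
\[
	F\bigl(\widehat\Phi(s,u)\bigr)=F\bigl(a\widehat\Phi(d+\sigma s,u)\bigr)
	\qquad\text{for } |s-s_0|<\eta/10.
\]
Average this identity over $s$, and measure lengths in the original metric.
The left-hand side becomes the mean of $F$ on the horizontal interval of length $\frac\eta5e^{-t_n}$ centred at $\hy$.
The right-hand side becomes its mean on an interval of the same length, which lies on the horizontal leaf of $a\hy$ within distance $(\eta^{-1}+\eta)e^{-t_n}$ of $a\hy$.
Letting $n\to\infty$ and using~\eqref{eq:lebesgue} at $\hy$ and at $a\hy$, we get $F(\hy)=F(a\hy)$.

So the set of $y\in Y_P$ such that $F(a\hy)=F(\hy)$ for all lifts $\hy$ has positive area.
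It is a union of vertical leaves, and by Theorem~\ref{thm:Masur} it has full area.
\end{proof}

\begin{definition}
A direction $\theta$ \emph{detects} $p\in P$ if it produces two peripheral classes whose difference is $[p]$.
\end{definition}

If $\theta$ detects $p$, then $\theta$ is non-divergent and, by Proposition~\ref{prop:criterion}, every invariant function on $\hY_P$ is invariant under $[p]$.

\section{Construction of Null Digons}\label{sec:digons}

If the two sides of a digon are slightly prolonged, they cross transversally at both corners.
So a digon survives a small translation or rotation of either side.
It also survives a small deformation of the surface, with the directions of its sides unchanged.
In particular, the set of good points of $Y$ is open, and having a null digon is an open condition in the stratum.

\begin{lemma}\label{lem:pole}
If $Y$ has a pole, all but finitely many points of $Y$ are good.
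\end{lemma}

\begin{proof}
Let $x_0\in X$ lie over a pole.
By Theorem~\ref{thm:illumination}, all but finitely many regular points $p\in Y$ have a lift $x$ that is joined to $x_0$ by a segment avoiding the singularities of $X$.
Replacing $x_0$ by the last preimage of a pole on this segment, we may assume that the segment meets $\pi^{-1}(\Sigma)$ only at its initial point.
After a rotation it is vertical, of length $L$.

The segment and its image under $\iota$ form a vertical segment centred at $x_0$.
For small $\varepsilon>0$ it extends to a local isometry $\Psi\colon[-\varepsilon,\varepsilon]\times[-L,L]\to X$ such that $\Psi(-v)=\iota\Psi(v)$, $\Psi(0,L)=x$, and only the origin is mapped to $\pi^{-1}(\Sigma)$.
The broken line
\[
	(\varepsilon,L)\to(-\varepsilon,L)\to(-\varepsilon,-L)
\]
has opposite endpoints, so $\pi\circ\Psi$ maps it to a digon $\delta$.
The point $p$ lies in the interior of the first side.
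The boundary of the rectangle is mapped to $\delta$ traversed twice.
Since $H_1(Y;\ZZ)$ has no torsion, $\delta$ is null.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $C$ be a cylinder on $Y$.
Suppose that its core curve is homologous to zero, or that some saddle connection occurs twice on the same boundary component of $C$.
Then $Y$ has a null digon.
\end{lemma}

\begin{proof}
Take $C$ horizontal, of circumference $w$, and let $\gamma\in H_1(Y;\ZZ)$ be the class of its core curve, oriented to the right.
For small $\varepsilon>0$ put $v_\pm=(\pm w/2,\varepsilon)$.
Two segments in $C$ that start at the same point and have displacements $v_+$ and $v_-$ end at the same point.
Going out along the first and back along the second gives a loop of class $\gamma$.
This settles the first case.

In the second case, let $m$ be an interior point of the saddle connection and let $m_1,m_2$ be its two copies, say on the bottom of $C$.
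Let $\ell_i^\pm$ be the segment from $m_i$ with displacement $v_\pm$, and let $z_i$ be the common endpoint of $\ell_i^+$ and $\ell_i^-$.
The two copies of the saddle connection are glued by a half-turn.
So the reverse of $\ell_1^+$, followed by $\ell_2^+$, is a straight segment from $z_1$ to $z_2$ through $m$.
Likewise the reverse of $\ell_2^-$, followed by $\ell_1^-$, is a straight segment from $z_2$ to $z_1$.
These two segments form a digon, whose class is
\[
	[\ell_2^+-\ell_2^-]-[\ell_1^+-\ell_1^-]=\gamma-\gamma=0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:strata}
In every stratum of half-translation surfaces, the surfaces with a null digon form an open, dense, $\SL(2,\RR)$-invariant set of full measure.
\end{cor}

\begin{proof}
We have seen that this set is open and invariant.
By Theorem~\ref{thm:components}, each component contains a one-cylinder surface.
If every horizontal saddle connection of this surface occurred once on the top and once on the bottom of the cylinder, all the gluings would be translations and the differential would be a square.
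So Lemma~\ref{lem:cylinder} applies, and our set meets every component.
By ergodicity it has full measure, and hence it is dense.
\end{proof}

\section{Returns of the Teichm\"uller flow}\label{sec:returns}

We need a consequence of Theorem~\ref{thm:deviations} in the labelled stratum.
To obtain it, we encode the labels in the cone angles of a finite cover.

\begin{prop}\label{prop:returns}
Let $h\in\SL(2,\RR)$ and let $V$ be a neighbourhood of $(hY,P)$ in the labelled stratum.
For all $\theta$ outside a set of Hausdorff dimension less than $1$, there are arbitrarily large $t$ with $(Y_t^\theta,P)\in V$.
\end{prop}

\begin{proof}
Forgetting marked points is continuous.
We may therefore enlarge $P$ and assume that $|P|>2g+2$, where $g$ is the genus of $Y$.

\textit{Step 1: a cover that remembers the labels.}
Let $\alpha_b$ be the cone angle at $b\in B$.
Choose even integers $e_b\geq4$ such that the numbers $e_b\alpha_b$ are pairwise distinct.
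The orbifold with underlying surface $Y$ and a point of order $e_b$ at each $b$ is hyperbolic.
By Selberg's lemma there is a finite normal cover $Z\to Y$, branched only over $B$, with ramification index $e_b$ over $b$.
Replace $Z$ by a component of its fibre product with $X$.
Since the $e_b$ are even, the ramification indices do not change.
Now $Z$ is a translation surface whose singularities are exactly the points over $B$, and those over $b$ are the ones with cone angle $e_b\alpha_b$.

Let $D_0$ be the deck group of $Z\to Y$, and $D\supset D_0$ the group of all affine automorphisms of $Z$ with derivative $\pm\mathrm{id}$.
We claim that $D=D_0$.
The group $D$ preserves cone angles, and hence the fibre over each $b\in B$.
For $b\in P$, the group $D_0$ acts transitively on this fibre with stabilisers of order $e_b$.
A stabiliser in $D$ rotates a cone of angle $2\pi e_b$ by multiples of $\pi$, so it has order at most $2e_b$.
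Thus $[D:D_0]\leq2$.
If the index were $2$, the quotient $D/D_0$ would give a non-trivial holomorphic involution of $Y$ fixing every point of $B$.
This is impossible, because such an involution has at most $2g+2$ fixed points.

\textit{Step 2: if $A_nZ\to hZ$, with $A_n\in\SL(2,\RR)$, then $(A_nY,P)\to(hY,P)$.}
Saddle connections of $(A_nY,P)$ lift to saddle connections of $A_nZ$, so the sequence $(A_nY,P)$ is relatively compact.
Let $(Y',P')$ be the limit of a subsequence.
A punctured surface has finitely many covers of each degree.
So, along a further subsequence, the covers $A_nZ\to A_nY$ converge to a normal cover $hZ\to Y'$ with the same degree and ramification indices.
Its deck group is contained in $D$ and has order $|D_0|=|D|$.
Hence $Y'=hZ/D=hY$.
The point of $Y'$ labelled $b$ is the image of the singularities of angle $e_b\alpha_b$, so the labels agree too.

\textit{Step 3: conclusion.}
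By Step 2 there is a neighbourhood $U$ of $hZ$ such that $AZ\in U$ implies $(AY,P)\in V$.
Choose a continuous function $f\geq0$ with compact support in $U$ and $f(hZ)>0$.
Since $hZ$ lies in the support of $\nu_Z$, we have $\int f\,d\nu_Z>0$.
If $g_tr_{\pi/2-\theta}Z\notin U$ for all large $t$, the time averages of $f$ tend to $0$.
The claim follows from Theorem~\ref{thm:deviations} with $\varepsilon=\int f\,d\nu_Z$.
\end{proof}

\section{Results for $\hY_P$}\label{sec:maximal}

When a Teichm\"uller geodesic returns to $V$, we have no control on the induced map of $H_1(Y;\ZZ)$.
However, every peripheral class is fixed, and the class of a null digon is peripheral.
This is why Lyapunov exponents play no role.

\begin{prop}\label{prop:detect}
A good point $p\in P$ is detected by all directions outside a set of Hausdorff dimension less than $1$.
\end{prop}

\begin{proof}
Take a null digon with sides $\ell$ and $\tau$, where $p$ lies in the interior of $\ell$.
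Only countably many directions contain a segment with both endpoints in $P$.
So, after rotating $\ell$ slightly about its passage through $p$, we may assume that this passage is its only intersection with $P$.
After translating $\tau$ slightly, we may assume that $\tau$ avoids $P$.

Now translate $\ell$ by a small amount to either side.
This gives two null digons $\delta^+$ and $\delta^-$ in $Y_P$.
The homotopy between them crosses $p$ once and meets no other point of $B$.
Exchanging their names if necessary, their classes are
\[
	a^\pm=\sum_{b\in B}m_b^\pm[b],\qquad m_b^\pm\in\ZZ,\qquad a^+-a^-=[p].
\]

Choose $h\in\SL(2,\RR)$ that makes $\ell$ vertical and $\tau$ horizontal.
Then both digons are $\eta$-thick on $hY$, for some $\eta>0$.
They persist as $\eta$-thick digons on a relatively compact neighbourhood $V$ of $(hY,P)$ in the labelled stratum.
The homeomorphisms that identify nearby surfaces preserve the orientation and the labels.
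So on every surface of $V$ the two digons have classes $\sum_b m_b^\pm[b]$, with the same coefficients.

In particular, whenever $(Y_t^\theta,P)\in V$, the surface $Y_t^\theta$ carries $\eta$-thick digons of classes $a^+$ and $a^-$.
Proposition~\ref{prop:returns} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Part (a) follows from Propositions~\ref{prop:detect} and~\ref{prop:criterion}.

For (b), let $I\subset Y_P$ be an embedded open segment transverse to $\theta$, and let $\hat I$ be a lift.
The union $S$ of the leaves through $\hat I$ is a non-empty open invariant set.
It is enough to show that $S$ and $[p]S$ are disjoint.

If they are not, a piece of leaf joins $\hat I$ to $[p]\hat I$.
It has positive length, because $Y_P$ has at least two punctures and so $[p]\neq0$.
Its projection, closed up along $I$, is a curve of class $[p]$, and this curve is homologous to zero in $Y$.
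If the projection has distinct endpoints, we have found a null digon.
Otherwise it runs around the core curve of a cylinder, which is then homologous to zero, and Lemma~\ref{lem:cylinder} gives a null digon.
Both cases contradict the hypothesis.
\end{proof}

A single null digon is enough to make most points good.

\begin{lemma}\label{lem:full}
If $Y$ has a null digon, its good points form an open set of full area.
\end{lemma}

\begin{proof}
Let $p$ be a good point and $P=\{p\}$.
By Proposition~\ref{prop:detect}, some direction $\theta$ produces a peripheral class, by means of $\eta$-thick null digons $\delta_n$ on $Y_{t_n}^\theta$.
Let $R_n$ be the ball of radius $\eta/10$ in $Y_{t_n}^\theta$ about the midpoint of the vertical side of $\delta_n$.
By Lemma~\ref{lem:slide} with $u=0$, every point of $R_n$ lies on the vertical side of a null digon, more than $\eta/3$ from its ends.
In the metric of $Y$, this length becomes $\eta e^{t_n}/3$.

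So if a point lies in infinitely many $R_n$, its whole leaf in direction $\theta$ consists of good points.
As in the proof of Proposition~\ref{prop:criterion}, such points form a set of positive area.
By Theorem~\ref{thm:Masur}, the union of the leaves that consist of good points has full area.
\end{proof}

Near a pole we can also fix the direction and let the points vary.

\begin{prop}\label{prop:fixed}
Suppose that $Y$ has a pole and that $\theta$ is non-divergent.
For every $m\geq1$ and almost every $(p_1,\dots,p_m)\in Y^m$, the direction $\theta$ detects each point of $P=\{p_1,\dots,p_m\}$.
\end{prop}

\begin{proof}
Let $b$ be a pole, and let $Y_n=Y_{t_n}^\theta$ stay in a compact set, with $t_n\to+\infty$.
Write $d_n$ for the distance to $b$ in $Y_n$.
Choose $r>0$ so small that each ball $\{d_n<10r\}$ is a Euclidean disc modulo $v\mapsto-v$ and has less than half the area of $Y$.
The boundaries of the squares $[-r,r]^2$ and $[-5r,5r]^2$ doubly cover two digons around $b$.

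Fix $j$, and suppose that for some $\varepsilon>0$
\begin{equation}\label{eq:position}
	2r+\varepsilon<d_n(p_j)<4r-\varepsilon,
	\qquad d_n(p_i)>9r+\varepsilon\quad\text{for } i\neq j.
\end{equation}
Then the two digons are $\eta$-thick for any $\eta<\min\{r/2,1/(10r)\}$, and their classes are $[b]$ and $[b]+[p_j]$.
Let $A_j\subset Y^m$ be the set of configurations for which, for some $\varepsilon>0$, condition~\eqref{eq:position} holds for infinitely many $n$.
For these configurations $\theta$ detects $p_j$.

For $\varepsilon=r/2$, condition~\eqref{eq:position} defines a set whose measure is positive and independent of $n$.
So $A_j$ has positive measure.
Moving a point by a distance $L$ along its leaf in direction $\theta$ changes $d_n$ by at most $Le^{-t_n}$.
Hence $A_j$ is a union of leaves in each coordinate separately.
By Theorem~\ref{thm:Masur} and Fubini's theorem, it has full measure.
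\end{proof}

\section{Back to slit covers}\label{sec:slits}

Let $G$ be a second countable locally compact abelian group and $\rho\colon\Lambda\to G$ a homomorphism.
Let $X_\rho$ be the quotient of $\hY_P\times G$ by the identifications
\[
	(a\hy,x)\sim(\hy,x+\rho(a)),\qquad a\in\Lambda_0.
\]
It is a $G$-bundle over $\pi^{-1}(Y_P)$, and it carries the product of area and Haar measure.
The flow acts on the first coordinate and $G$ acts on the second.

\begin{lemma}\label{lem:descent}
Suppose that $\theta$ detects every point of a non-empty set $P_0\subset P$.
Let $H\subset G$ be the closed subgroup generated by the elements $\rho([p])$, for $p\in P_0$.
Then every $\varphi_t^\theta$-invariant function on $X_\rho$ is $H$-invariant.
If $H=G$, the flow on $X_\rho$ is ergodic.
\end{lemma}

\begin{proof}
Lift an invariant function to a function $F$ on $\hY_P\times G$.
For each $x\in G$, the function $F(\,\cdot\,,x)$ is invariant on $\hY_P$.
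By Proposition~\ref{prop:criterion}, for $p\in P_0$ we have
\[
	F(\hy,x)=F([p]\hy,x)=F\bigl(\hy,x+\rho([p])\bigr)
\]
almost everywhere.
The translations that preserve a bounded measurable function form a closed subgroup of $G$, so $F$ is $H$-invariant.
If $H=G$, then $F$ descends to an invariant function on $X$, which is constant by Theorem~\ref{thm:Masur}.
\end{proof}

The slit cover $X_J$ is the case in which $P$ is the set of endpoints, $G=\ZZ^k$, and $\rho(a)$ is the vector of intersection numbers of $a$ with $J_1,\dots,J_k$.
If $p$ is an endpoint of $J_j$, then $\rho([p])=\pm e_j$.
By Lemma~\ref{lem:descent}, \emph{the flow on $X_J$ is ergodic in every direction that detects all the endpoints}.
This condition does not depend on the paths that join them.

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Let $E$ be the set of points of $Y$ that are not good.
It is finite by Lemma~\ref{lem:pole}.
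If the endpoints avoid $E$ then, by Proposition~\ref{prop:detect}, the directions that fail to detect one of them form a finite union of sets of Hausdorff dimension less than $1$.
This proves (a).
Part (b) follows from Proposition~\ref{prop:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Take the set of surfaces with a null digon, which has the required properties by Corollary~\ref{cor:strata}.
On such a surface, the set $E$ of points that are not good is closed and has zero area, by Lemma~\ref{lem:full}.
The first assertion now follows from Proposition~\ref{prop:detect}, as above.

For the second, let $\mathcal B$ be the set of surfaces with $2k$ marked points on which the vertical direction detects every marked point.
Carrying an $\eta$-thick digon of a given peripheral class is an open condition in the labelled stratum, so $\mathcal B$ is a Borel set.
Consider the Masur--Veech measure, with the marked points distributed according to area.
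We have just shown that, for almost every $(Y,P)$, the surface $(r_\phi Y,P)$ lies in $\mathcal B$ for almost every $\phi$.
The measure is invariant under rotations, so $\mathcal B$ has full measure by Fubini's theorem.
For $(Y,P)\in\mathcal B$, the vertical flow is ergodic on every slit cover with endpoints $P$.
\end{proof}

\end{document}
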